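\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathsf{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\est}{\mathsf{est}}
\newcommand{\pa}{\mathsf{par}}

\begin{document}

\title{Local Decoding Against Deletions Needs $\log^2 n$ Queries\\ at Constant Rate, but Not in General}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A locally decodable code (LDC) for deletions allows any one of $n$ message bits to be recovered from a few symbols of a codeword that has lost a constant fraction of its symbols. Gupta (STOC 2024) proved that constantly many queries never suffice. Polylogarithmically many do suffice, by compilers that turn an LDC for substitutions into one for insertions and deletions. The true number of queries is unknown, and we improve both sides.

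We prove that every deletion LDC of constant rate needs $\Omega(\log^2 n)$ queries, even with an adaptive decoder. This is a logarithmic factor above the best bound known for substitutions. More generally, a code of length $M$, polynomial or even close to exponential in $n$, needs $\Omega(\log n+\log^2 n/\log(2+M/n))$ queries.

We then show that the second logarithm is a consequence of the rate. We construct binary codes of quasipolynomial length that tolerate a constant fraction of insertions and deletions and are decoded with $(\log n)^{3/2+o(1)}$ queries.
\end{abstract}

\tableofcontents

\section{Introduction}

Error-correcting codes were first designed for channels that replace symbols. Levenshtein~\cite{Lev66} began the study of channels that insert and delete them. Such errors are harder to handle because they move every later symbol, so the receiver does not know which part of the codeword it is reading.

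This difficulty is most acute for \emph{locally decodable codes} (LDCs), whose decoder must recover a requested message bit from a few queries to the received word~\cite{KT00}. Ostrovsky and Paskin-Cherniavsky~\cite{OP15} showed that local decoding against insertions and deletions is possible. They compile any LDC for substitutions into one for this setting by searching for each requested position, which multiplies the number of queries by a polylogarithm of the length. Block et al.~\cite{BBG20} gave a second compiler and conjectured that constantly many queries are impossible. After progress by Blocki et al.~\cite{BCG21}, Gupta~\cite{Gup24} proved this conjecture.

Some cost for synchronization is therefore unavoidable, but its size is not understood. The known lower bounds are at most logarithmic. They are consistent with a decoder that pays once to find its place and then decodes as cheaply as it would against substitutions. The known constructions pay again for every query. Which picture is right?

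We show that the answer depends on the rate. A decoder for a code of constant rate must pay a logarithmic price in logarithmically many different places. A decoder for a longer code can share one expensive search among many queries, and can thereby use fewer queries than any code of constant rate allows.

\subsection{Our Results}

Our main result is the following lower bound. Decoders may be adaptive and may err, and codes need not be linear; see Definition~\ref{def:ldc}.

\begin{theorem}\label{thm:lower}
For every $\eps>0$ and alphabet $\Sigma$ there is $c>0$ such that the following holds for all large $n$. Let $\C:\{0,1\}^n\to\Sigma^M$ be a $k$-query $\eps$-resilient deletion LDC with $\log M\le n^{1/(10\log\log n)}$. Then
\[
 k\ \ge\ c\left(\log n+\frac{\log^2 n}{\log(2+M/n)}\right).
\]
In particular, $k=\Omega(\log^2 n)$ if $M=O(n)$, and $k=\omega(\log n)$ if $M=n^{1+o(1)}$.
\end{theorem}

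For substitutions, the Katz--Trevisan bound~\cite{KT00} has the form $\log n/\log(2+M/n)$, and it is still the best known at near-linear length, up to constant factors. Theorem~\ref{thm:lower} multiplies it by $\log n$. To our knowledge, no superlogarithmic bound was previously known for deletion LDCs at any rate. At length $n\,\polylog(n)$, raising the exponent $2$ would require a superlogarithmic lower bound for substitution LDCs (Remark~\ref{rem:barrier}).

Our second result shows that the hypothesis on the rate cannot be dropped.

\begin{theorem}\label{thm:upper}
There is an absolute constant $\eps>0$ such that for all large $n$ there is a $k$-query $\eps$-resilient insertion/deletion LDC $\C:\{0,1\}^n\to\{0,1\}^M$ with
\[
 k,\ \log M\ \le\ (\log n)^{3/2}(\log\log n)^{O(1)}.
\]
\end{theorem}

The decoder in Theorem~\ref{thm:upper} is adaptive. A step in the proof of Theorem~\ref{thm:lower} shows that it has to be.

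\begin{corollary}\label{cor:nonadaptive}
Fix $\eps$ and $\Sigma$. A $k$-query $\eps$-resilient deletion LDC with a non-adaptive decoder satisfies $n\le(\log M)^{O(1+\log k)}$. At quasipolynomial length this gives $k\ge n^{\Omega(1/\log\log n)}$.
\end{corollary}

These results do not determine the query complexity. At quasipolynomial length it lies between $\Omega(\log n)$ and $(\log n)^{3/2+o(1)}$. At constant rate, the known constructions remain far above our bound, as they do for substitutions. Also, Gupta's theorem holds at every length, whereas Theorem~\ref{thm:lower} excludes codes whose length is nearly exponential or larger.

\subsection{Related Works}

\paragraph{Constructions for insertions and deletions.}
The compilers of~\cite{OP15,BBG20} preserve the rate up to a constant factor. The version in~\cite{BBG20} multiplies the number of queries by $O(\log^4 M)$. Applied to Reed--Muller codes, these compilers give polylogarithmic locality. Applied to the codes of Kopparty et al.~\cite{KMRS17}, they give constant rate with $\exp(O(\sqrt{\log n\log\log n}))$ queries. Relaxed and amortized variants are studied in~\cite{BBC23,BZ25}.

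\paragraph{Lower bounds for insertions and deletions.}
Blocki et al.~\cite{BCG21} prove that $k$ queries require length $\exp(n^{1/O(k)})$, which at polynomial length gives $k=\Omega(\log n/\log\log n)$. Gupta~\cite{Gup24} rules out constant $k$ at every length and conjectures that non-adaptive decoders need $\Omega(n)$ queries. Both proofs randomize deletions at many scales and then compress what a decoder can see. We follow this plan, and our deletion pattern is a variant of Gupta's layered pattern. What is new is a much stronger compression bound and its use one block at a time.

\paragraph{LDCs for substitutions.}
The sampling argument in Section~\ref{sec:conclude} goes back to Katz and Trevisan~\cite{KT00}; see~\cite{DJK02} for adaptive decoders. Our construction relies on the recent degree reduction of Ball, Podolskii and Prior~\cite{BPP26}, which gives three-query LDCs of length $\exp(\exp(O((\log\log n)^2)))$. Compiling their code as a black box costs more than polylogarithmically many queries. We reuse their masked products and flat polynomials, and arrange them to make the search cheap.

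\section{Technical Overview}

\subsection{Few Queries See Few Bits of a Block}

Take a block of $B$ symbols. The adversary splits the output into halves, quarters, and so on, and shifts each piece independently by about a $1/\log B$ fraction of its length. In total this deletes a small constant fraction of the block.

Suppose that a decoder makes $j$ queries to the block, and view them as leaves of the binary tree of pieces. Decompose the tree that they span into heavy paths. This assigns each query a parent query, with every chain of parents having length at most $\log j$. The key observation is that the distances from queries to their parents, measured in the original block, are independent and uniform on intervals once the remaining shifts are fixed.

A random residue class modulo $g$ meets \emph{every} interval of length $g$ in exactly one point, and this point is uniform. So a single random set, built from $\log j$ rounds of residue classes, contains a correctly distributed image of every tuple of $j$ queries. It has only $(\log B)^{O(\log j)}$ elements. An adaptive decoder has $2^{O(j)}$ possible transcripts, and $2^{O(j)}$ such sets suffice to estimate the probabilities of all of them. Thus, for $j$ a small multiple of $\log n$, everything that $j$ queries can learn about the block is captured by a sketch much shorter than $n$.

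\subsection{From One Logarithm to Two}

Cut the codeword into about $n^{0.1}$ blocks and store the sketch of each. The true contents of a block matter only if the decoder spends $\Omega(\log n)$ queries on it. A decoder with $k$ queries does this in only $w=O(k/\log n)$ blocks.

Now also store a small constant fraction of the blocks in full. A simulated run succeeds with probability $2^{-O(w)}$. When it fails, we treat the blocks it needed as deleted and try again. The decoder must still be correct, and it now has to rely on fresh blocks. If $w$ is a small multiple of $\log n$, some run succeeds before the deletion budget is used up. We have then stored the message in too few bits, a contradiction.

\subsection{Sharing the Search}

Let $h\approx\log n$. Suppose each part of a codeword is labelled with its address. We show that a decoder can locate an address at a cost of $\poly(\log h)$ queries per address bit, and that addresses with a common prefix pay for it only once. So we want a substitution LDC whose queries have few distinct prefixes.

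Write the index as $u+\gamma$ with $\gamma$ random. The desired bit is a polynomial of degree $h$ in $u$. Following~\cite{BPP26}, we lower this degree using masked products of the bits of $u$ and $\gamma$. By first encoding $\gamma$ with a Reed--Solomon code, we reach degree $\ell$ with only about $h^2/\ell$ mask bits and $\poly(\log h)$ queries. We then evaluate the remaining polynomial at $O(\ell)$ points of a random line. These last addresses share the masks as a prefix and differ in about $h$ bits each. The total cost is about $h^2/\ell+h\ell$, and we take $\ell=\sqrt h$.

\section{Preliminaries}

\subsection{Model Definitions}

\begin{definition}\label{def:ldc}
A map $\C:\{0,1\}^n\to\Sigma^M$ is a \emph{$k$-query $\eps$-resilient deletion LDC} if there is a randomized decoder with the following property. It is given $i\in[n]$, the length of a word $y$, and query access to $y$. It makes at most $k$ queries, possibly adaptively. Whenever $y$ arises from $\C(x)$ by at most $\eps M$ deletions, it outputs $x[i]$ with probability at least $\frac12+\eps$.

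An \emph{insertion/deletion LDC} satisfies the same guarantee for at most $\eps M$ \emph{edits}, each an insertion or a deletion. Queries outside $y$ return a fixed symbol.
\end{definition}

A code with messages in $\Sigma^n$ can be restricted to binary messages, so the lower bounds apply to such codes too. The decoder of Theorem~\ref{thm:upper} does not use the length of $y$.

\subsection{Notation and Known Results}

Logarithms are in base $2$. A \emph{dyadic interval of level $\ell$} is a set of the form $\{a2^\ell,\dots,(a+1)2^\ell-1\}$. For $u\in\{0,1\}^h$ we write $u^S=\prod_{i\in S}u_i$.

\begin{lemma}\label{lem:fano}
Let $X$ be uniform in $\{0,1\}^n$. If each $X[i]$ can be guessed from a random variable $W$ with probability at least $\frac12+t$, then $I(X;W)\ge 2t^2n$.
\end{lemma}

\begin{proof}
By independence of the bits and Fano's inequality, $I(X;W)\ge\sum_i I(X[i];W)\ge n(1-H_2(\frac12+t))\ge 2t^2n$, where $H_2$ is the binary entropy function.
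\end{proof}

The construction uses two known results. The first is the compiler of~\cite{OP15,BBG20} applied to Reed--Muller codes. We use it only on messages of length $\polylog(n)$.

\begin{theorem}[\cite{OP15,BBG20}]\label{thm:inner}
There is a constant $\delta_1>0$ such that for all large $N$ there is a code $\mathcal I:\{0,1\}^N\to\{0,1\}^L$ with $L=\poly(N)$ in which any message bit can be recovered with probability $2/3$, using $\polylog(N)$ queries to any word within $\delta_1L$ edits of the codeword.
\end{theorem}

\begin{theorem}[see~\cite{HLW06}]\label{thm:expander}
For every $\lambda\in(0,1/2)$ there is $D=\poly(1/\lambda)$ such that for every $N$ there is a $D$-regular multigraph on $N$ vertices whose nontrivial normalized eigenvalues have absolute value at most $\lambda$.
\end{theorem}

\section{The Lower Bound}

Throughout this section $\eps\le1/2$ and $\Sigma$ are fixed, and $\delta=\eps/4$. Constants in asymptotic notation may depend on $\eps$ and $\Sigma$.

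\subsection{The Deletion Pattern}

Fix $m\ge2$. For $0\le\ell\le m$ let $g_\ell=\lceil\delta2^\ell/m\rceil$. Define
\[
 b_0=1,\qquad b_\ell=2b_{\ell-1}+g_\ell-1,\qquad B=b_m .
\]
By induction, $2^\ell\le b_\ell\le(1+\ell\delta/m)2^\ell$. Note that $g_0=1$.

\begin{definition}\label{def:phi}
The random increasing map $\varphi:\{0,\dots,2^m-1\}\to\{0,\dots,B-1\}$ is defined as follows. For every dyadic interval $I$ in the domain, of level $\ell$, choose an independent uniform \emph{shift} $\xi_I\in\{0,\dots,g_\ell-1\}$.

Each interval of level $\ell$ is allotted $b_\ell$ consecutive positions, and the whole domain is allotted all $B$. An interval $I$ of level $\ell\ge1$ skips the first $\xi_I$ of its positions, allots the next $b_{\ell-1}$ to its left half, and allots the following $b_{\ell-1}$ to its right half. Finally, $\varphi(q)$ is the position allotted to $\{q\}$.
\end{definition}

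Thus $\varphi(q)$ is a constant depending on $q$ plus $\sum_{I\ni q}\xi_I$. For $z\in\Sigma^B$, the word $z\circ\varphi$ has length exactly $2^m$ and arises from $z$ by at most $\delta B$ deletions.

\subsection{One Small Set Serves All Queries}

For an integer $j\ge1$, let $\nu=(9m^2/\delta)^{1+\log j}$.

\begin{lemma}\label{lem:universal}
There is a random string $\rho$ of at most $\nu m$ bits, determining a set $U(\rho)$ of at most $\nu$ positions, with the following property. For every set $Q$ of at most $j$ queries, there is a randomized procedure that takes $\rho$ and outputs a tuple of elements of $U(\rho)$. Over the randomness of $\rho$ and of the procedure, this tuple is distributed exactly as $(\varphi(q))_{q\in Q}$.
\end{lemma}

\begin{proof}
\emph{The set.} A \emph{type} is a sequence $s=(\ell_0,\dots,\ell_t)$ with $m=\ell_0>\dots>\ell_t\ge0$ and $t\le\log j$. For each type, choose an independent uniform residue $\rho_s$ modulo $g_{\ell_t}$, and let
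\[
 D_s=\{d\in\mathbb Z:\ |d|<2^{\ell_t+2},\ d\equiv\rho_s \pmod{g_{\ell_t}}\}.
\]
Then $|D_s|\le 8m/\delta+1\le9m/\delta$. Let $U(\rho)$ consist of all positions of the form $d_0+\dots+d_t$, where $(\ell_0,\dots,\ell_t)$ is a type and $d_a\in D_{(\ell_0,\dots,\ell_a)}$ for each $a$. There are at most $m^t$ types of length $t+1$. Hence
\[
 |U(\rho)|\le\sum_{t\le\log j}m^t(9m/\delta)^{t+1}\le\nu .
\]
There are also at most $\nu$ types, and each residue takes at most $m$ bits.

\emph{A tree on the queries.} We use the heavy path decomposition of~\cite{ST83}. Give each dyadic interval that meets $Q$ a \emph{leader}. The leader of $\{q\}$ is $q$. The leader of a longer interval is the leader of the half that contains more queries, with ties going left. Note that the leader of an interval also leads every dyadic subinterval containing it.

Let $I_q$ be the largest interval led by $q$, and let $\ell(q)$ be its level. The leader of the whole domain is the \emph{root}. For any other $q$, let $I_q^+$ be the dyadic interval of level $\ell(q)+1$ containing $I_q$, and let the parent $\pa(q)$ be the leader of $I_q^+$. Then
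\[
 |Q\cap I_{\pa(q)}|\ge|Q\cap I_q^+|\ge2|Q\cap I_q|,
\]
so this tree has depth at most $\log j$.

The levels along the path from the root to $q$ form a type $s(q)$. Distinct queries have distinct types. Indeed, $\pa(q)$ and $\ell(q)$ determine $I_q^+$, and $I_q$ is the half of $I_q^+$ that does not contain $\pa(q)$.

\emph{Independence.} Put $d_q=\varphi(q)-\varphi(\pa(q))$, and $d_q=\varphi(q)$ for the root. Condition on all shifts other than the $\xi_{I_q}$ with $q\in Q$.

For a query other than the root, $d_q$ depends only on the shifts of intervals that contain exactly one of $q$ and $\pa(q)$. Those containing $q$ lie inside $I_q$ and are led by $q$. Those containing $\pa(q)$ are led by $\pa(q)$ and are strictly smaller than $I_{\pa(q)}$. So the only unconditioned shift that occurs in $d_q$ is $\xi_{I_q}$. The same is true for the root, which leads every interval containing it.

Consequently the $d_q$ are conditionally independent, and $d_q$ is uniform on a set $J_q$ of $g_{\ell(q)}$ consecutive integers. Every element of $J_q$ has absolute value less than $2^{\ell(q)+2}$, since it is less than $b_{\ell(q)+1}$, or less than $b_m$ for the root.

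\emph{The procedure.} Sample the conditioned shifts, which determines the sets $J_q$. Let $d_q$ be the unique element of $J_q$ congruent to $\rho_{s(q)}$ modulo $g_{\ell(q)}$. These values are uniform, and they are independent because the types are distinct. Summing them along the paths from the root gives a tuple with the required distribution. Since $d_q\in D_{s(q)}$, its entries lie in $U(\rho)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonadaptive}]
We may assume that $n$, and hence $M$, is large. Take $m=\lfloor\log(\delta M)\rfloor-1$ and $j=k$. Cut the codeword into $K=\lfloor M/B\rfloor\le4/\delta$ blocks, delete the remainder, and apply an independent copy of $\varphi$ to each block. This uses at most $2\delta M$ deletions.

For each block, store an independent $\rho$ and the symbols in $U(\rho)$. By Lemma~\ref{lem:universal}, this suffices to simulate a non-adaptive decoder exactly, for every index. The strings $\rho$ are independent of the message, so Lemma~\ref{lem:fano} gives $2\eps^2n\le K\nu\log|\Sigma|$.
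\end{proof}

\subsection{Main Lemma}

We now pass to adaptive queries.

\begin{lemma}\label{lem:sketch}
For $j\ge1$ and $\eta\in(0,1)$, there is a map $z\mapsto z^*$ from $\Sigma^B$ to itself that takes at most $2^\Lambda$ values, where
\[
 \Lambda=O\big(|\Sigma|^{2j}\eta^{-2}jm^2\nu\big),
\]
with the following property. For every $z$ and every randomized algorithm making at most $j$ adaptive queries, the output distributions of the algorithm on $z\circ\varphi$ and on $z^*\circ\varphi$ have total variation distance at most $\eta$.
\end{lemma}

\begin{proof}
For $1\le|Q|\le j$ and $a\in\Sigma^Q$, let $p_z(Q,a)$ be the probability that $z\circ\varphi$ equals $a$ on $Q$. There are at most $(2^m|\Sigma|)^j$ pairs $(Q,a)$.

For fixed $\rho$, consider the probability that $z$ equals $a$ on the tuple output by the procedure of Lemma~\ref{lem:universal}. This number lies in $[0,1]$ and is determined by $(Q,a)$, $\rho$ and $z|_{U(\rho)}$. Its expectation over $\rho$ is $p_z(Q,a)$.

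Let $\eta_0=\eta|\Sigma|^{-j}$ and $R=\lceil\eta_0^{-2}j(m+2+\log|\Sigma|)\rceil$. By Hoeffding's inequality and a union bound, for each $z$ there are $\rho_1,\dots,\rho_R$ whose empirical averages are within $\eta_0$ of $p_z(Q,a)$ for all pairs simultaneously. Call these strings, together with the restrictions $z|_{U(\rho_r)}$, the \emph{sketch} of $z$. It has $O(R\nu m)$ bits. Choose one word for each sketch that occurs, and let $z^*$ be the chosen word with the same sketch as $z$. Then
\[
 |p_z(Q,a)-p_{z^*}(Q,a)|\le2\eta_0\qquad\text{for all }(Q,a).
\]

Fix the coins of the algorithm. It becomes a decision tree with at most $|\Sigma|^j$ leaves, and each leaf is reached with probability $p_z(Q,a)$ for a corresponding pair $(Q,a)$. The distance is therefore at most $\frac12|\Sigma|^j\cdot2\eta_0=\eta$.
\end{proof}

\subsection{Concluding Theorem~\ref{thm:lower}}\label{sec:conclude}

Let $\C$ be as in the theorem. It is injective, so $M\log|\Sigma|\ge n$. Set
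\[
 m=\lfloor\log(M/n^{0.1})\rfloor-1,\qquad K=\lfloor M/B\rfloor,\qquad
 j=\Big\lfloor\frac{\log n}{10\log|\Sigma|}\Big\rfloor,\qquad \eta=\frac{\eps}{4K}.
\]
Then $K=\Theta(n^{0.1})$. The hypothesis on $M$ gives $m=n^{o(1)}$ and $\nu\le n^{0.2+o(1)}$. Also $|\Sigma|^{2j}\le n^{0.2}$ and $\eta^{-2}=O(n^{0.2})$. Hence
\begin{equation}\label{eq:sketches}
 K\Lambda\le n^{0.7+o(1)}.
\end{equation}

Cut $\C(x)$ into blocks $z_1,\dots,z_K$ of length $B$ and a remainder of length less than $B$. For a set $E\subseteq[K]$ with $|E|\le\delta K$, consider the following corruption. Delete the remainder and the blocks in $E$, and replace every other block $z_b$ by $z_b\circ\varphi_b$, with the $\varphi_b$ independent. This uses at most $3\delta M\le\eps M$ deletions. The length of the result, and the block in which each position lies, depend only on $E$.

\begin{definition}
A \emph{simulated run} for $(i,E)$ runs the decoder for index $i$ against this corruption, with one change. The first $j$ queries to a block $b$ are answered from $z_b^*\circ\varphi_b$. If a further query arrives, the block is \emph{opened}. We then draw a fresh $\varphi_b'$ conditioned on $z_b\circ\varphi_b'$ agreeing with the answers given so far, and answer from $z_b\circ\varphi'_b$. If no such map exists, we use an arbitrary one.
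\end{definition}

A simulated run needs $z_b$ itself only if it opens block $b$. It opens at most
\[
 w=\lfloor k/(j+1)\rfloor
\]
blocks.

\begin{lemma}\label{lem:simulate}
For all $x$, $i$ and $|E|\le\delta K$, a simulated run outputs $x[i]$ with probability at least $\frac12+\frac34\eps$.
\end{lemma}

\begin{proof}
Suppose that each $z_b^*$ is replaced by $z_b$. Redrawing $\varphi_b$ from its conditional distribution does not change the distribution of the answers. So we obtain a true run of the decoder, which is correct with probability at least $\frac12+\eps$.

Make these replacements one block at a time. When we replace block $b$, the rest of the experiment, including everything that happens after $b$ is opened, is a randomized algorithm making at most $j$ queries to either $z_b^*\circ\varphi_b$ or $z_b\circ\varphi_b$. By Lemma~\ref{lem:sketch}, each replacement changes the success probability by at most $\eta$. The total change is at most $K\eta=\eps/4$.
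\end{proof}

\begin{lemma}\label{lem:sample}
Let $p=\eps^2n/(8M\log|\Sigma|)$. Then $p^w<n^{-1/20}$.
\end{lemma}

\begin{proof}
Suppose not. Since $p\le1/2$, we have $w\le\log n$. Let $X$ be a uniform message. Independently, let $\mathcal S$ contain each element of $[K]$ with probability $p$. Let $W$ consist of $\mathcal S$, all the $z_b^*$, and the blocks $z_b$ with $b\in\mathcal S$. By~\eqref{eq:sketches},
\begin{equation}\label{eq:info}
 I(X;W)\le H(W\mid\mathcal S)\le K\Lambda+pM\log|\Sigma|\le o(n)+\eps^2n/8 .
\end{equation}

We guess $X[i]$ from $W$ as follows. Start with $E=\emptyset$ and perform up to $T=\lceil2n^{1/20}\rceil$ trials.
\begin{enumerate}
\item Begin a simulated run for $(i,E)$. Whenever it opens a block, check whether that block is in $\mathcal S$. If it is not, the trial fails.
\item If the run finishes after opening $w'$ blocks, accept with probability $p^{w-w'}$ and return its output. Otherwise the trial fails.
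\item After a failed trial, add to $E$ every block whose membership in $\mathcal S$ was checked.
\end{enumerate}
If all trials fail, return a random bit. At all times $|E|\le Tw\le\delta K$.

Fix $X=x$ and condition on the history before a trial. The procedure has checked membership only for blocks in $E$, so each other block is still in $\mathcal S$ independently with probability $p$. For the analysis, generate the entire simulated run first, using the true blocks. Whatever this run is, the trial accepts it with probability exactly $p^{w'}p^{w-w'}=p^w$.

Acceptance is thus independent of the run's output. By Lemma~\ref{lem:simulate}, an accepted output is correct with probability at least $\frac12+\frac34\eps$. All trials fail with probability $(1-p^w)^T\le e^{-2}<1/3$. So the guess is correct with probability at least $\frac12+\frac\eps2$. Lemma~\ref{lem:fano} now gives $I(X;W)\ge\eps^2n/2$, contradicting~\eqref{eq:info}.
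\end{proof}

Lemma~\ref{lem:sample} implies both $w\ge1$ and $w>\log n/(20\log(1/p))$. Since $\log(1/p)=O(\log(2+M/n))$ and $k\ge(j+1)w=\Omega(w\log n)$, Theorem~\ref{thm:lower} follows. \qed

\section{A Code with $(\log n)^{3/2+o(1)}$ Queries}

All constants in this section are absolute.

\subsection{Reading Many Addresses at Once}

We identify $\{0,1\}^r$ with $\{0,\dots,2^r-1\}$, most significant bit first. The \emph{trie size} of a set of addresses is the number of distinct nonempty prefixes of its elements.

The next lemma refines the searches of~\cite{OP15,BBG20}, from which we also take the notion of a good location. Each step reads only seven bits of an address label, and steps are shared between addresses.

\begin{lemma}\label{lem:navigate}
There are constants $\delta_0,C_0>0$ such that the following holds for all large $r$ and all $d\ge1$. Tables $Z:\{0,1\}^r\to\{0,1\}^d$ can be encoded as binary words of length $M=2^r\poly(r+d)$ with the following property.

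Every word $y$ within $\delta M$ edits of the encoding, where $\delta\le\delta_0$, determines a set of \emph{bad} addresses of density at most $C_0\delta$. There is an algorithm that, given any set $Q$ of addresses of trie size at most $T$, makes $Td\cdot\polylog(Td)$ queries to $y$ and returns a value for each address in $Q$. With probability at least $9/10$, the value is $Z(a)$ for every $a\in Q$ that is not bad.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the code of Theorem~\ref{thm:inner} for $r+d$ bits, with length $L$. For $0\le a<3\cdot2^r$, let \emph{frame} $a$ be
\[
 0^{4L}\;1^{4L}\;\mathcal I\big(a\bmod2^r,\ Z(a\bmod2^r)\big).
\]
Its length is $\Pi=9L$, and we call its last $L$ bits its \emph{body}. The encoding is the concatenation of the frames. We read each address from the middle third, so we identify addresses with frames $2^r\le a<2^{r+1}$.

Write $y=y_0y_1\cdots$, where $y_a$ arises from frame $a$ by $e_a$ edits and $\sum_a e_a\le\delta M$. Let $\pos(a)$ be the position at which $y_a$ starts. We choose constants $\alpha$, $\alpha'$ and $\delta_0$ in this order, each small enough in terms of $\delta_1$ and the previous ones.

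Call $a$ \emph{good} if $\sum_{a'\in H}e_{a'}\le\alpha'L|H|$ for every interval $H$ of frames containing $a$, and bad otherwise. The violating intervals have a subfamily with the same union that covers each frame at most twice. So at most $2\delta M/(\alpha'L)=O(\delta2^r)$ frames are bad.

\paragraph{Probing a position.}
Call a position $\pi$ of $y$ \emph{clean} if it lies in $y_a$ and $e_a+\dots+e_{a+3}\le\alpha L$. To \emph{probe} $\pi$, consider the offsets $o\in[0,\Pi]$ that are multiples of $\lceil\alpha L\rceil$. For each offset, estimate by sampling, to within $\alpha L$, the Hamming distance between $0^{4L}1^{4L}$ and the $8L$ symbols starting at $\pi+o$. Choose the offset with the smallest estimate. To read message bits, run the decoder of $\mathcal I$ on the $L$ symbols that follow those $8L$ symbols.

Suppose that $\pi\in y_a$ is clean. Give position $\pi+o$ the \emph{nominal} position $a\Pi+\pi-\pos(a)+o$ in the encoding. Each relevant symbol that was not inserted comes from within $\alpha L$ of its nominal position. Hence, apart from $O(\alpha L)$ exceptions, a symbol whose nominal position is in a run $0^{4L}$ or $1^{4L}$ has the value of that run.

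Let $\Delta$ be the distance from the nominal start of a window to the nearest start of a frame. In the uncorrupted encoding, a window starting $t\in[0,9L]$ symbols into a frame disagrees with $0^{4L}1^{4L}$ in at least $\Delta=\min(t,9L-t)$ positions inside these runs. For $t\le4L$, the $t$ ones under the expected zeros show this. For $t\ge4L$, the zeros of the next frame under the expected ones show it, except when $t\in[4L,5L]$, where the two sources together suffice. Conversely, the window has at most $2\Delta$ positions that either disagree or lie in a body.

So the distance measured in $y$ lies between $\Delta-O(\alpha L)$ and $2\Delta+O(\alpha L)$. Some offset has $\Delta=O(\alpha L)$, and therefore the chosen offset does too. The symbols given to the decoder of $\mathcal I$ are then within $O(\alpha L)\le\delta_1L$ edits of the body of one frame $a'\in\{a,a+1,a+2\}$. If $\pi$ is at least $2L$ from both ends of $y_a$, then $a'=a+1$.

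Thus a probe at a clean position can read any chosen bits of $(a'\bmod2^r,Z(a'\bmod2^r))$. By repetition, the error probability can be made $\tau$ at a cost of $\polylog(r+d)\log(1/\tau)$ queries per bit.

\paragraph{Descending the trie.}
For each dyadic interval $V$ that meets $Q$ and has $|V|\le2^{r-7}$, we compute a position $\est(V)$ such that
\begin{equation}\label{eq:invariant}
 |\est(V)-\pos(a)|\le10|V|\Pi\qquad\text{for all good }a\in V.
\end{equation}
For $|V|=2^{r-7}$, the value $\Pi\min V$ works because $\delta_0$ is small.

Let $V'$ be a half of $V$, and put $D=|V'|$. Sample $\pi$ uniformly from $[\est(V),\est(V)+D\Pi)$ and probe it. Read the seven bits of the resulting label $a'$ that give $\lfloor a'/D\rfloor\bmod128$. Let $c\in[-64,63]$ be congruent to $\lfloor a'/D\rfloor-(\min V')/D$ modulo $128$. Form the candidate $\pi-cD\Pi$. Let $\est(V')$ be the median of $O(\log(1/\tau))$ independent candidates.

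To analyze this, let $a\in V'$ be good. Then $|\pi-\pos(a)|\le21D\Pi$, and the frames within distance $26D$ of $a$ have at most $53\alpha'LD$ edits in total. It follows that $\pi$ lies in some $y_{a_\pi}$ with
\[
 |a_\pi-a|\le23D\qquad\text{and}\qquad|\pi-\pos(a)-(a_\pi-a)\Pi|\le2D\Pi .
\]
The same bound on the edits shows that only $O(\alpha'/\alpha)D\Pi$ of the possible positions $\pi$ are not clean. So $\pi$ is clean with probability at least $9/10$.

Suppose that $\pi$ is clean and the probe is correct. Then $a_\pi\le a'\le a_\pi+2$, so $c$ is exactly $\lfloor a'/D\rfloor-\lfloor a/D\rfloor$. This gives $|a_\pi-a-cD|\le3D$. The candidate is therefore within $5D\Pi$ of $\pos(a)$, simultaneously for all good $a\in V'$. Hence the median satisfies~\eqref{eq:invariant} except with probability $\tau$.

\paragraph{Reading an entry.}
For $a\in Q$, probe the positions $\est(\{a\})+tL$ for all integers $|t|\le110$. If $a$ is good, all of them are clean and return frames within distance $20$ of $a$. One of them lies in $y_{a-1}$ at least $2L$ from its ends, and so returns frame $a$. We recognize such a probe by the seven lowest bits of its label, and read $Z(a)$ from it.

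At most $T$ intervals are processed, and we may assume $T\ge r$. Taking $\tau=1/\poly(Td)$ gives the stated query count and error probability.
\end{proof}

\begin{remark}\label{rem:barrier}
Fix $T$, and choose the coins for every interval $V$ and every address in advance. The value returned for an address then does not depend on the rest of $Q$. So the algorithm reads from a fixed random table that differs from $Z$ in at most a $C_0\delta+\tau$ fraction of entries on average.

It follows that a non-adaptive $q$-query substitution LDC of length $N$, with constant error tolerance and $q\le\polylog(N)$, gives an insertion/deletion LDC of length $N\polylog(N)$ with $q\log N\cdot(\log\log N)^{O(1)}$ queries. A lower bound of $(\log n)^{2+c}$ for insertion/deletion LDCs of length $n\,\polylog(n)$ would therefore imply a lower bound of $(\log n)^{1+c-o(1)}$ for such substitution LDCs.
\end{remark}

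\subsection{Lowering the Degree}

Let $h$ be a large power of two, and let $b=\log h+1$. Let $\F$ be the field with $2^{b+1}$ elements, and let $\theta_0,\dots,\theta_b$ be a basis of $\F$ over $\F_2$. The \emph{degree} of a function $\{0,1\}^h\to\F$ is the degree of its multilinear representation. We index the coordinates of $u\in\{0,1\}^h$ by $0,\dots,h-1$, and add a symbol $\star$ with $u_\star=1$.

Fix an integer $\ell$ with $\sqrt h<\ell\le h$, and set
\[
 \kappa=\lfloor\ell/(8b)\rfloor,\qquad s=\max\{b,\lceil h/(2\kappa)\rceil\}.
\]
Then $\kappa\ge1$ and $s\le h$. Encode $\gamma\in\{0,1\}^h$ with a Reed--Solomon code of dimension $2\kappa$ over $\F_{2^s}$. The code has one symbol $E_I(\gamma)\in\F_2^s$ for each of the $2h-1$ dyadic intervals $I$ of coordinates. On any $4\kappa$ positions it has distance greater than $2\kappa$.

A \emph{mask} $\beta$ consists of a vector $\beta_{I,i}\in\F_2^s$ for every dyadic $I$ and every $i\in I\cup\{\star\}$. The \emph{masked products} $v=v(u,\gamma,\beta)$ are
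\[
 v_{I,i}=\beta_{I,i}+u_iE_I(\gamma).
\]
Both $\beta$ and $v$ have $O(hbs)=O(h^2b^2/\ell)$ bits. If $\beta$ is uniform, then $v$ is uniform for every fixed $u$ and $\gamma$.

The next lemma is our version of one stage of the reduction in~\cite{BPP26}. That paper uses masked products and a polynomial that is flat at Boolean points, and it includes a variant in characteristic two that works on blocks of coordinates. We obtain flatness from an error-correcting code, which makes the masks shorter.

\begin{lemma}\label{lem:stage}
Let $R(u,\gamma)$ be an $\F$-valued function of degree at most $\ell$ in $u$. There are functions $A$ and $R'$, with $R'$ of degree at most $\ell-\kappa$ in $u$, such that for all $u,\gamma,\beta$,
\[
 R(u,\gamma)=A(u,v)+R'(u,\gamma,\beta).
\]
\end{lemma}

\begin{proof}
The functions of the form $A(u,v)+R'(u,\gamma,\beta)$ form a vector space $\mathcal V$ over $\F$. We prove by induction on $|S|\le\ell$ that $u^Sg(\gamma)\in\mathcal V$ for every $g$. This is immediate for $|S|\le\ell-\kappa$, so assume $|S|>\ell-\kappa\ge\ell/2$.

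\emph{Grouping the coordinates.} Go through the dyadic intervals in order of increasing length. If an interval contains at least $b$ unused elements of $S$, make $b$ of them into a group and assign the group to that interval. By induction, an interval has fewer than $b$ unused elements after it is processed. So we obtain $\lfloor|S|/b\rfloor\ge4\kappa$ disjoint groups assigned to distinct intervals. Keep $4\kappa$ groups $G_c\subseteq I_c$, and let $S_0$ be the rest of $S$.

For a group $G_c=\{i_1,\dots,i_b\}$, put $i_0=\star$ and define
\[
 z_c=\sum_{a=0}^b\theta_au_{i_a}\in\F,\qquad
 y_c=z_c^{-1}\sum_{a=0}^b\theta_av_{I_c,i_a}\in\F^s .
\]
Here $z_c\ne0$, because the $\theta_a$ are independent and $u_\star=1$. The vector $y_c$ is a function of $(u,v)$, and
\begin{equation}\label{eq:noisy}
 y_c=E_{I_c}(\gamma)+z_c^{-1}\bar\beta_c,\qquad\text{where }\bar\beta_c=\sum_{a=0}^b\theta_a\beta_{I_c,i_a}.
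\end{equation}

\emph{A flat polynomial.} Define a function on $(\{0,1\}^s)^{4\kappa}$ as follows. If its input differs from $(E_{I_c}(\gamma'))_c$ in at most $\kappa$ groups for some $\gamma'$, then $\gamma'$ is unique, and the value is $g(\gamma')$. Otherwise the value is $0$. Let $P$ be the multilinear extension of this function.

Expand $P\big((E_{I_c}(\gamma)+\Delta_c)_c\big)$ as a multilinear polynomial in the entries of the $\Delta_c$. If we set $\Delta_c=0$ for all but $\kappa$ groups, this polynomial equals $g(\gamma)$ at every Boolean point, so it is constant. Hence each nonconstant monomial involves more than $\kappa$ groups. Substituting~\eqref{eq:noisy} gives
\begin{equation}\label{eq:flat}
 P\big((y_c)_c\big)=g(\gamma)+\sum_e\psi_e(\gamma,\beta)\prod_cz_c^{-e_c}
\end{equation}
for some functions $\psi_e$. The sum is over vectors $e$ with $0\le e_c\le s$ and more than $\kappa$ nonzero entries.

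\emph{Degrees.} On Boolean inputs, each power $z_c^{2^t}$ is affine in $u$. So the degree of $z_c^N$ is at most the number of ones in the binary expansion of $N$. Since $s\le2^b-1$, the function $z_c^{2^b-1-e_c}$ has degree at most $b-1$ when $1\le e_c\le s$.

In contrast, the coefficient of $u^{G_c}$ in $z_c^{2^b-1}=\prod_{t<b}z_c^{2^t}$ is the permanent of the matrix $(\theta_a^{2^t})_{1\le a\le b,\,0\le t<b}$. In characteristic two this is a Moore determinant, and it is nonzero because $\theta_1,\dots,\theta_b$ are independent over $\F_2$.

Multiply~\eqref{eq:flat} by $\mu(u)=u^{S_0}\prod_cz_c^{2^b-1}$. The left side becomes a function of $(u,v)$. Each term of the sum now has degree less than $|S|-\kappa\le\ell-\kappa$ in $u$. Therefore $\mu(u)g(\gamma)\in\mathcal V$. Finally, $\mu$ is a nonzero multiple of $u^S$ plus monomials of smaller degree, so the inductive hypothesis gives $u^Sg(\gamma)\in\mathcal V$.
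\end{proof}

\subsection{Concluding Theorem~\ref{thm:upper}}

Let $h$ be the least power of two with $h\ge\log n$. Pad the message with zeros and view it as a function $f:\{0,1\}^h\to\F_2$.

\paragraph{Iterating the reduction.}
Start with $R(u,\gamma)=f(u+\gamma)$ and $\ell=h$. Apply Lemma~\ref{lem:stage} repeatedly with fresh masks until the degree is at most $\sqrt h$. At each stage, we apply the lemma separately for every value of the earlier masks. Each stage multiplies the degree bound by at most $1-1/(16b)$, so there are $t=O(b^2)$ stages. We obtain the identity
\begin{equation}\label{eq:identity}
 f(u+\gamma)=\sum_{a=1}^tA_a(u,\beta_1,\dots,\beta_{a-1},v_a)+R(u;\gamma,\beta_1,\dots,\beta_t).
\end{equation}
Here $R$ is a polynomial of degree at most $\ell_0=\lfloor\sqrt h\rfloor$ in $u$, which we may evaluate anywhere in $\F^h$. The tuple $(\gamma,\beta_1,\dots,\beta_t)$ has $r_1=h^{3/2}b^{O(1)}$ bits, and the argument of each $A_a$ has at most $r_1$ bits.

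\paragraph{A table with uniform queries.}
Define a table $Y$ with addresses $(p,\omega)\in\{0,1\}^{r_1}\times\F^h$, where $\omega$ is written with $r_2=h(b+1)$ bits. The entry at $(p,\omega)$ contains $R(\omega;p)$ and, for each $a$, the value of $A_a$ on the prefix of $p$ of the appropriate length.

To recover $f(i)$, choose $\gamma$ and all masks uniformly, and put $u=i+\gamma$.
\begin{enumerate}
\item For each $a$, read the $a$-th term of~\eqref{eq:identity}, filling the unused address bits at random.
\item Choose a uniform $\zeta\in\F^h$. Read $R(u+\lambda\zeta;\gamma,\beta_1,\dots,\beta_t)$ for $3\ell_0+1$ distinct nonzero $\lambda\in\F$. These are values of a polynomial in $\lambda$ of degree at most $\ell_0$. Correct up to $\ell_0$ errors and evaluate at $\lambda=0$.
\item Add the results, as in~\eqref{eq:identity}.
\end{enumerate}
Each address read is uniformly distributed. Suppose that a fixed set of addresses of density $\sigma$ may return arbitrary values. Step~1 meets this set with probability at most $t\sigma$. By Markov's inequality, Step~2 meets it more than $\ell_0$ times with probability at most $3\sigma$. So the procedure fails with probability at most $(t+3)\sigma$. It reads $t+3\ell_0+1$ addresses, among which there are at most $t+1$ distinct values of $p$.

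\paragraph{Tolerating a constant fraction of bad addresses.}
We repeat entries along an expander, as in~\cite{ABNNR92}, in a way that preserves shared prefixes. Take the graphs of Theorem~\ref{thm:expander} on $\{0,1\}^{r_1}$ and on $\{0,1\}^{r_2}$, with eigenvalue bound $\lambda_0=(40(t+3))^{-1/2}$ and degree $D=b^{O(1)}$. Their tensor product is a $D^2$-regular graph on the addresses with the same eigenvalue bound.

Let $Z$ store at each address the entries of $Y$ at all its neighbors. An entry of $Z$ has $d=b^{O(1)}$ bits. To read an entry of $Y$, read $Z$ at all neighbors of its address and take a majority vote.

Suppose that at most a quarter of the addresses of $Z$ are bad. For a uniform address, the fraction of bad neighbors has mean at most $1/4$ and variance at most $\lambda_0^2/4$. By Chebyshev's inequality, this fraction reaches $1/2$ on a set of density at most $\sigma=4\lambda_0^2$. Our choice of $\lambda_0$ gives $(t+3)\sigma=1/10$.

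\paragraph{The code.}
Let $\C$ encode $Z$ as in Lemma~\ref{lem:navigate}. Choose $\eps\le\min\{\delta_0,1/(4C_0),1/4\}$, so that at most a quarter of the addresses are bad. The decoder needs at most $(t+3\ell_0+1)D^2$ addresses of $Z$, with at most $(t+1)D$ distinct first components. Their trie size is therefore at most
\[
 (t+1)D\,r_1+(t+3\ell_0+1)D^2r_2=h^{3/2}b^{O(1)}.
\]
By Lemma~\ref{lem:navigate}, the decoder makes $h^{3/2}b^{O(1)}$ queries, and it fails with probability at most $1/10+1/10$. Finally, $\log M=O(r_1+r_2)=h^{3/2}b^{O(1)}$. Since $h=\Theta(\log n)$ and $b=\Theta(\log\log n)$, this proves Theorem~\ref{thm:upper}. \qed

\end{document}
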